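# A Coupling Proof of Fast Location-Aided Consensus in Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Location-Aided Distributed Averaging (LADA) algorithm of Li, Zhang and Dai accelerates consensus by simulating a random walk that rarely turns. Their main theorem gives it an $\epsilon$-averaging time of $O(r^{-1}\log\epsilon^{-1})$ on the geometric random graph $G(n,r)$. We derive this bound from two facts: two walkers can be made to meet in $O(r^{-1})$ steps, and the weights kept by the nodes decay more slowly than the chain mixes. No estimate of the stationary distribution or the fill time is needed. On the grid, the proof takes one paragraph. On $G(n,r)$, it applies to the realized network and does not assume that successive steps are independent.

## I. Introduction

In distributed averaging, the nodes of a network compute the mean of their values through local exchanges. Algorithms built on reversible chains are diffusive, and need time of order $r^{-2}$ in a wireless network of transmission range $r$ [2]. Li, Zhang and Dai [1] use a nonreversible chain instead. Their main theorem [1, Theorem V.1] states that, for $r=\Omega(\sqrt{\log n/n})$, it achieves $T_{\rm ave}(\epsilon)=O(r^{-1}\log\epsilon^{-1})$ with high probability (w.h.p.).

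The argument in [1] first enumerates the paths with two and three turns on a grid. It then transfers the count to $G(n,r)$ through moment computations and sums of Gaussian integrals, bounds the stationary distribution on both sides, and passes through the fill time. The transfer treats the steps as independent and uniform in a sector. This describes a network that is redrawn at every step, whereas the theorem concerns a fixed network.

We replace these computations by one observation: once the boundary is unfolded, a path with three legs can be steered anywhere. For the grid and for independent steps, a few lines then suffice. The rest of our proof handles the fixed network, using a bound on the effect of deleting one node.

We read $r=\Omega(\sqrt{\log n/n})$ as $nr^2\ge C_0\log n$ for a sufficiently large constant $C_0$. Some such constant is necessary for connectivity. Ours is not explicit, and we do not claim the value $16/\pi$ from the degree lemma of [1]. We bypass the fill-time estimate of [1] and do not reprove it.

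Section II sets up the problem. Sections III and IV treat grids and wireless networks. Section V discusses related work, Section VI concludes, and two lemmas are proved in the Appendix.

## II. Problem Formulation and Preliminaries

### A. Problem Formulation

Measure lengths in units of $r\le1$. The nodes then form a set $\omega$ of $n$ independent uniform points in $[0,k]^2$, where $k=1/r$, and their density is $\lambda=nr^2$. The turning probability $p=\Theta(r)$ satisfies $1/(\kappa k)\le p\le\min(\kappa/k,1/2)$ for a fixed $\kappa$. Positive constants $c,C$ may change from line to line and depend only on $\kappa$, unless a subscript shows otherwise.

Reflecting the square repeatedly in its sides gives a $2k$-periodic set $\hat\omega$. We view it either in the plane or on the torus $\mathbb T=(\mathbb R/2k\mathbb Z)^2$, where each node has four copies. Let $e_0,\dots,e_3$ be the unit vectors pointing east, north, west and south, and let $S_l$ be the open quarter of the unit disk with axis $e_l$. For any location $z$, let $P_l(z,\cdot)$ be uniform on $\hat\omega\cap(z+S_l)$. We call $P_0$ the *east walk*.

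The chain $\mathbf P$ has states $(z,l)$. At each step it turns left or right with probability $p/2$ each, and then moves by the kernel of its current direction. Folding $\mathbb T$ onto the square gives the LADA chain, the reflected copies being the virtual neighbors of [1].

Start $\mathbf P$ at a uniform copy of node $u$ with a uniform direction, and let $q_t(u,v)$ be the probability that it is at a copy of $v$ at time $t$. The LADA estimates are
$$x_v(t)=\frac{\sum_u x_u(0)q_t(u,v)}{w_v(t)},\qquad w_v(t)=\sum_u q_t(u,v).$$
The averaging time $T_{\rm ave}(\epsilon)$ is the first $t$ with $\|\mathbf x(t)-x_{\rm ave}\mathbf 1\|_1\le\epsilon\|\mathbf x(0)\|_1$, maximized over $\mathbf x(0)\ge0$. We take $\epsilon\le1/2$.

### B. Markov Chain Preliminaries

**Lemma II.1.** *Suppose that walkers started from any two states can be coupled to agree at time $T$ with probability at least $c_1$. Then*
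$$\|\mathbf x(t)-x_{\rm ave}\mathbf 1\|_1\le\frac{2(1-c_1)^{\lfloor t/T\rfloor}}{\min_v w_v(t)}\,\|\mathbf x(0)\|_1 .$$

*Proof.* Repeating the coupling gives $\|q_t(u,\cdot)-q_t(u',\cdot)\|_1\le2(1-c_1)^{\lfloor t/T\rfloor}$. Now use
$$w_v(t)\,(x_v(t)-x_{\rm ave})=\frac1n\sum_{u,u'}x_u(0)\,\big(q_t(u,v)-q_t(u',v)\big).\qquad\blacksquare$$

The directions evolve independently of the positions. After $\lceil k\rceil$ steps, with $k\ge2$, a walker faces any prescribed direction with probability at least $c$.

A *schedule* consists of $t_1$ steps in the current direction, $t_2$ steps in a prescribed perpendicular direction, and $t_3$ steps opposite to the first, with all $t_i\ge1$. If $t=t_1+t_2+t_3=O(k)$, its probability is
$$(p/2)^2(1-p)^{t-2}\ge c/k^2. \tag{1}$$
At unit speed, its displacement along the first two directions is $(t_1-t_3,\,t_2)$.

## III. LADA Algorithm on Grid

On the $k\times k$ grid the steps are unit vectors and $p=1/k$. The unfolded graph is $\mathbb Z_{2k}^2$, with reflections $z_i\mapsto-1-z_i$.

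**Theorem III.1.** *On the grid, $T_{\rm ave}(\epsilon)=O(k\log\epsilon^{-1})$.*

*Proof.* With probability at least $c$, the walker faces east at time $k$. Every west-facing state has two west-facing copies, whose coordinate sums have opposite parity. So one of them lies at a displacement $(d_1,d_2)\in\{1,\dots,2k\}^2$ with $d_1+d_2$ even. The schedule $t_2=d_2$, $t_3=3k-(d_1+d_2)/2$, $t_1=t_3+d_1$ reaches it in exactly $6k$ steps. By (1), each of the $k^2$ west-facing states of the folded chain has probability at least $c/k^2$ at time $7k$, whatever the start. The chain is doubly stochastic, so $w\equiv1$, and Lemma II.1 applies. ∎

*Remark.* The same count handles the independent steps of [1, Appendix B] for large $k$. Sample the steps of the three legs in advance, fix $t=\lceil20k\rceil$, and interpolate each leg linearly. By Kolmogorov's inequality, with probability at least $1/2$ the endpoint is uniformly within $O(\sqrt k)$ of its mean, an invertible affine function of $(t_1,t_2)$. By Brouwer's theorem it then covers $\mathbb T$. Rounding and (1) show that the walker ends within $O(1)$ of any target with probability at least $c/k^2$. We do not use this remark below.

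## IV. Distributed LADA Algorithm for Wireless Networks

### A. Regular Networks

Fix a small $\eta>0$, and assume $\lambda\ge C_0\log n$, where $C_0$ is always chosen last. Divide the square into square *cells* of side $a\in[\eta/2,\eta]$. Call $\omega$ *regular* if every cell holds between $(1-\eta)\lambda a^2$ and $(1+\eta)\lambda a^2$ nodes.

Define a law $\mathbb P$ on regular networks as follows. Independently in each cell, draw a Poisson number of mean $\lambda a^2$, move it to the nearest permitted integer, and place that many uniform points. By the Chernoff bound, the result agrees with a Poisson process except with probability $O(1/n)$. That process has exactly $n$ points with probability at least $c/\sqrt n$. Hence an event of $\mathbb P$-probability $O(1/n)$ has probability $O(n^{-1/2})$ in $G(n,r)$, and we may work under $\mathbb P$. We write $\mathbb P,\mathbb E$ for the network, and $\Pr,E$ for a walk in a given network.

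In a regular network, a convex set $U$ of bounded diameter contains $\lambda(\operatorname{area}U+O(\eta))$ points. This has two consequences.

**(F1)** A step of the east walk has slope at most $1$ in absolute value. Its mean is $\mu e_0+O(\eta)$, where $\mu=4\sqrt2/(3\pi)>0.6$. It advances by at least $1/4$ with probability at least $1/2$, so the walk spends expected time $O(1)$ in any vertical strip of bounded width in the plane.

**(F2)** If $y\in\hat\omega$ and $|y-z-je_0/2|\le j/10$, then $P_0^j(z,y)\ge c^j/\lambda$. To see this, divide the segment from $z$ to $y$ into $j$ equal parts, and count the paths through disks of radius $1/20$ around the division points. Each of their steps is within $1/5$ of $e_0/2$, so it lies in $S_0$ and advances by at least $3/10$.

### B. Deleting a Node

Write $D_\xi Z=Z(\omega\setminus\{\xi\})-Z(\omega)$. The first lemma is a standard use of the entropy method.

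**Lemma IV.1.** *Let $Z$ be bounded. Suppose that $|D_\xi Z|\le B/\lambda$ and $\sum_{\xi\in\omega}(D_\xi Z)^2\le B/\lambda$ for regular $\omega$. Then, for $0<s\le1$,*
$$\mathbb P(|Z-\mathbb EZ|>s)\le2e^{-s^2\lambda/(8B)}.$$

*Proof.* Put $\operatorname{Ent}Y=\mathbb E[Y\log(Y/\mathbb EY)]$ and $\phi(x)=e^x-1-x$. We use three known facts about positive random variables.

- The entropy of a function of independent variables is at most the sum of its expected entropies in each variable separately [8, Ch. 4].
- For every constant $b>0$, $\operatorname{Ent}Y\le\mathbb E[Y\phi(\log(b/Y))]$ [8, Ch. 4].
- For a Poisson variable $N$, $\operatorname{Ent}g(N)\le\mathbb E\big[Ng(N)\,\phi\big(\log\frac{g(N-1)}{g(N)}\big)\big]$. This is Wu's inequality [7].

Generate each cell from its Poisson number and an independent list of uniform points. Apply the second fact to each point, taking for $b$ the value with that point deleted. Apply the third to each Poisson number. Lowering that number either does nothing or deletes the last point, and the points of a cell are exchangeable. Since $\phi(x)\le x^2$ on $[-1,1]$, for $|\beta|\le\lambda/B$ we obtain
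$$\operatorname{Ent}e^{\beta Z}\le2\,\mathbb E\Big[e^{\beta Z}\sum_\xi\phi(\beta D_\xi Z)\Big]\le\frac{2B\beta^2}{\lambda}\,\mathbb Ee^{\beta Z}.$$
Thus $\beta^{-1}\log\mathbb Ee^{\beta Z}$ has derivative at most $2B/\lambda$, and $\mathbb Ee^{\beta(Z-\mathbb EZ)}\le e^{2B\beta^2/\lambda}$. Apply Markov's inequality with $\beta=\pm s\lambda/(4B)$. ∎

The next lemma rests on the fact that deletions of distant nodes have exactly orthogonal effects. Its bounds therefore do not grow with the length of the path.

**Lemma IV.2.** *Let $k\ge10$, and tile $\mathbb T$ with four reflected or translated copies of a regular $\omega$. Run the east walk from a law that does not depend on $\omega$, killing it with probability $1/k$ before each step. Suppose it visits each unit disk with probability at most $\theta$. Let $f$ be the indicator of a fixed set of paths, or the number of visits to a cell at positive times. Then*
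$$|D_\xi Ef|\le C\theta/\lambda,\qquad \sum_\xi(D_\xi Ef)^2\le C\theta\,Ef/\lambda .$$

*Proof.* A lap of $\mathbb T$ takes at least $2k$ steps. By (F1), the number of visits to a unit disk therefore has mean $O(1)$ from every start, even after two nodes are deleted. By the Markov property it has a geometric tail. In particular, $Ef^2\le CEf$.

Let $\alpha_j\le C/\lambda$ be the conditional probability that step $j$ picks a copy of $\xi$. It vanishes unless the walker is within distance $1$ of such a copy. The walks with and without $\xi$ can be coupled to agree until a copy is picked, which happens with probability at most $C\theta/\lambda$. This gives the first bound.

The likelihood ratio of the walk without $\xi$ to the walk with $\xi$ is
$$L_\xi=\mathbf 1\{\xi\text{ is never picked}\}\prod_j(1-\alpha_j)^{-1}.$$
Hence $D_\xi Ef=E[f(L_\xi-1)]$. Consider the Gram matrix $\Gamma_{\xi\xi'}=E[L_\xi L_{\xi'}]-1$ of the variables $L_\xi-1$.

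On the diagonal, $\Gamma_{\xi\xi}$ is the mean of $\prod_j(1-\alpha_j)^{-1}-1$ for the walk without $\xi$. By the geometric tail, this is at most $C\theta/\lambda$.

For $\xi'\ne\xi$, the entry $\Gamma_{\xi\xi'}$ is the mean of
$$\prod_j\Big(1-\frac{\alpha_j\alpha'_j}{(1-\alpha_j)(1-\alpha'_j)}\Big)-1$$
for the walk without both nodes. This is $O(\theta/\lambda^2)$. It is zero except for the $O(\lambda)$ nodes $\xi'$ with a copy within distance $2$ of a copy of $\xi$.

So $\Gamma$ has absolute row sums, and hence operator norm, at most $C\theta/\lambda$. Finally, $\sum_\xi(E[f(L_\xi-1)])^2\le\|\Gamma\|\,Ef^2$. ∎

### C. Analysis

The following lemmas are proved in Appendices A and B, each with its own $\eta$. In both, $k\ge k_0$ for a large absolute constant $k_0$.

**Lemma IV.3.** *There are $c_1,C_1>0$ with the following property. If $C_0$ is large, then w.h.p. walkers started from any two states can be coupled to agree at time $\lfloor C_1k\rfloor$ with probability at least $c_1$.*

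Two schedules bring the walkers within $O(\sqrt k)$ of each other. Their paths then cross with constant probability, and the remaining time lag can be absorbed.

**Lemma IV.4.** *Fix $\delta>0$. If $C_0$ is large, then w.h.p. every column sum of $P_l^j$ is at least $1-\delta$, for all $l$ and all $j\le k$.*

Without a boundary, this follows from concentration and translation invariance. A maximum principle handles the boundary.

**Theorem IV.1.** *There are $C_0$ and $C$ such that, if $nr^2\ge C_0\log n$, then w.h.p. LADA on $G(n,r)$ satisfies $T_{\rm ave}(\epsilon)\le Cr^{-1}\log\epsilon^{-1}$ for all $0<\epsilon\le1/2$.*

*Proof.* If $k<k_0$, then (F2) with $j=\lceil15k_0\rceil$ reaches every point of $\hat\omega$ on $\mathbb T$. All entries of $\mathbf P^t$ are then at least $c/n$ for $t\ge j+2$. So $w_v(t)\ge c$, and Lemma II.1 applies with $T=j+2$.

Let $k\ge k_0$. Condition on the first $t$ directions, and cut them into runs of constant direction and length at most $k$. The expected number of runs is at most $1+(\kappa+2)t/k$. By Lemma IV.4, each run multiplies the smallest column sum by at least $1-\delta$. Jensen's inequality gives
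$$w_v(t)\ge(1-\delta)^{1+(\kappa+2)t/k}.$$
Choose $\delta$ so that $(1-\delta)^{\kappa+2}\ge(1-c_1)^{1/(2C_1)}$. By Lemmas II.1 and IV.3, the relative error at time $t$ is at most $C(1-c_1)^{t/(2C_1k)}$. ∎

## V. Related Works

The algorithm, both theorems, and the idea of keeping only paths with few turns are due to Li, Zhang and Dai [1]. We know of no other proof of their theorem for $G(n,r)$. Lifting originates with Diaconis, Holmes and Neal [3], who also unfold a path into a cycle, and with Chen, Lovász and Pak [4]. Dividing by weights is the push-sum method [14].

Jung, Shah and Shin [5] obtain mixing in diameter time with a different, globally constructed chain. Eberle and Lörler [6] prove ballistic $L^2$ relaxation for lifted walks on abelian groups, where the stationary law is uniform. Neither result covers the LADA chain on $G(n,r)$.

Several of our tools are borrowed. Lemma IV.1 combines Wu's inequality [7] with the arguments of Massart and Herbst presented in [8]. Appendix A uses regeneration [9] in the coin-tossing form of Comets and Zeitouni [10], and ends with Ornstein's coupling [11]. Passing from an averaged to a fixed environment by concentration is an established method for walks in random environments; see [12], and [13] for local estimates for a directed walk.

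## VI. Conclusion

The averaging time of LADA follows from a coupling and a weak lower bound on the weights. Steering a three-leg path supplies the geometry, and one deletion estimate controls the randomness of the network. The smallest admissible $C_0$ remains to be determined.

## Appendix

### A. Proof of Lemma IV.3

*1) Stages.* Fix a multiple $K\in[10,11]$ of $a$, and call the vertical lines $z_1\in K\mathbb Z$ *gates*. A *stage* of the east walk runs from its first passage of one gate to its first passage of the next. It changes the height by at most $K+1$.

For a stage starting at $z$, take the box of width $1/4$ and height $1$ whose lower left corner lies on the next gate at height $a\lfloor z_2/a\rfloor$. By (F2), we can generate the stage by first tossing a coin whose success probability is an absolute constant. On success, the duration is uniform on $\{20,21\}$, and the endpoint is independently uniform among the points in the box. On failure, the pair is drawn from the residual law.

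*2) Typical paths.* We claim that there are a speed $\sigma\in[1/2,1]$ and absolute constants $A,A',c_2$ with the following property. For the east walk $X_t$ from $z$, put $\Delta_t=X_t-z-t\sigma e_0$ and $\Delta^*=\max_{t\le k/4}|\Delta_t|$. Outside an event of $\mathbb P$-probability $O(1/n)$, every $z\in[k/3,2k/3]^2$ satisfies
$$\Pr(\Delta^*\le A\sqrt k)\ge\tfrac12, \tag{2}$$
$$\Pr\Big(\Delta^*\le A'\sqrt k,\ \max_{t\le k/8}\Delta_t\cdot e_1\ge40A\sqrt k\Big)\ge c_2, \tag{3}$$
and likewise for the other three directions.

These events do not involve the boundary. So fill the plane with independent cells, start at a cell center, and first average over the network. Cut the path at the end of each successful stage. The time and box of a cut depend on the network only to the west of its gate, while the later path uses only cells to the east. Hence the increments of (time, box corner) between cuts are i.i.d.

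By (F1), the durations of all pieces, including the initial one, have uniformly exponential tails. The vertical increment has variance at least $c$: when the next coin succeeds at once, it is within $a$ of the height of a uniformly chosen point of the box. By the law of large numbers, $X_t/t$ converges to the mean displacement divided by the mean duration. This limit is $\sigma e_0$ by reflection symmetry, and $\sigma\ge1/2$ by (F1).

From the first cut on, $\Delta_t$ observed at the cuts is thus within $O(1)$ of a centered random walk. Kolmogorov's inequality and a union bound on the longest piece show that $\Delta^*>s\sqrt k$ has probability at most $C/s^2$. Choose $A\ge2$ so that this is at most $1/4$ at $s=A-1$.

For small $c$, the first $\lfloor ck\rfloor$ pieces end by time $k/8$ with probability $1-O(1/k)$. By the Berry–Esseen theorem, they rise by at least $41A\sqrt k$ with probability bounded below. Taking $A'$ and $k_0$ large gives the averaged forms of (2) and (3), with room to spare in both distances and probabilities.

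Now apply Lemma IV.2 with $\theta=1$ to each event, intersected with survival up to time $\lfloor k/4\rfloor$. Survival has a fixed probability of at least $3/4$. By Lemma IV.1 and a union bound, the probabilities in the realized network are within $\eta$ of their averages, at all cell centers simultaneously. Moving the start within a cell changes the law of $X_1$ by $O(\eta)$ in total variation. For small $\eta$, the claim follows.

*3) Getting close.* Fix a network satisfying the claim. Each phase below takes $O(k)$ steps and succeeds with probability at least $c$.

First let both walkers face east. Among the east–north–west schedules of length $\lceil20k\rceil$, at least $ck^2$ would end within $k/2000$ of the center of the square if run at speed $\mu$. Indeed, $t_2\in[k,5k]$ and $t_1-t_3\in[0,4k]$ already cover $\mathbb T$. By (F1), the true endpoint differs by $O(\eta k)$ plus a martingale of variance $O(k)$. So by (1), both walkers arrive within $k/1000$ of the center, facing west, with probability at least $c$.

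Next use west–north–east schedules of length $t=\lfloor k/10\rfloor$. These stay in $[k/3,2k/3]^2$ and have nominal displacement $\sigma(t-2t_1-t_2,\,t_2)$. For $t_1,t_2\in[k/50,k/40]$, couple the schedule $(t_1,t_2)$ of the first walker with the equally likely schedule $(t_1+d_1,t_2+d_2)$ of the second. Choose the integers $|d_i|\le k/200$ so that the second nominal endpoint lies $20A\sqrt k$ north of the first, up to rounding. Apply (1), and apply (2) to each of the six legs. With probability at least $c$, the walkers now face east at points $z,z'$ with
$$|z'-z-20A\sqrt k\,e_1|\le7A\sqrt k .$$
With probability at least $c$, neither turns during the next $Ck$ steps. It therefore suffices to couple two east walks from $z$ and $z'$.

*4) Meeting in space.* Run the two walks independently, gate by gate, each with its own clock. Since slopes are at most $1$, the first walker is the lower one at the first gate east of both.

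With probability at least $c_2/2$, the first path satisfies the event in (3) and the second satisfies the event in (2). The first then reaches height $z_2+40A\sqrt k$ by time $k/8$, while the second stays below $z_2+28A\sqrt k$ until time $k/4$. So their order is reversed at a gate that both pass by time $k/4$. Up to that gate, their passage times differ by $O(\sqrt k)$.

Stop at the first gate where the heights differ by at most $2K+2$. On the event just described, this happens no later than the reversal. By (F2) with $j=300$, the walkers can then be brought to a common point with probability at least $c$. Their clocks differ by $O(\sqrt k)$.

*5) Meeting in time.* Move the walkers together to the next gate. In each later stage give them the same coin and the same endpoint, with equal durations on failure and independent durations on success. The difference of their clocks is a lazy simple random walk, so it hits $0$ within $Ck$ stages with probability at least $1/2$. By (F1) and Markov's inequality, these stages last at most $C'k$ steps with probability at least $3/4$. Once the clocks agree, move the walkers together. By the strong Markov property, each walker has the correct law throughout. ∎

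### B. Proof of Lemma IV.4

By symmetry we consider only $P=P_0$. It suffices to prove the bound $1-O(\delta)$ for small $\delta$. We construct a measure that is nearly constant and nearly invariant.

Take any tiling as in Lemma IV.2, and start the walk at a uniform location in $\mathbb T$. Before killing, let $\nu(y)=4n\Pr(X_1=y)$, so that $\nu=1+O(\eta)$. With $\gamma=1/k$, define
$$\rho=\gamma\sum_{j\ge0}(1-\gamma)^j\nu P^j,\qquad\text{so that}\qquad\rho=\gamma\nu+(1-\gamma)\rho P. \tag{4}$$
The total mass of $\rho$ is $4n$, so its average is $1+O(\eta)$. Put $M=\max\rho$.

*1) Local flatness.* Let $g_J$ be the density of a sum of $J$ independent uniform points of $S_0$. By the local limit theorem for bounded densities, we can fix $J\ge2$ so that translating $g_J$ by at most $4$ changes it by at most $\delta$ in $L^1$.

In the plane, regularity gives $\lambda P^J(z,y)=g_J(y-z)+O_J(\eta)$. For $J=2$, count the points of $(z+S_0)\cap(y-S_0)$; for larger $J$, take Riemann sums. The first $J$ terms of the series in (4) are constant up to $O_J(\eta)$, and the others sum to $(1-\gamma)^J\rho P^J$. For small $\eta\le\delta$, it follows that
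$$\rho(y)-\rho(y')=O(\delta M)\qquad\text{whenever }|y-y'|\le4. \tag{5}$$

*2) Concentration.* Let $H\le n$ be the number of cells $Q$ of $\mathbb T$, and put
$$F_Q=\frac{\rho(Q)}{\lambda a^2},\qquad q=\log H,\qquad R=\|F\|_q.$$
The average of $F$ is $1$, and $1\le\max F\le R\le e\max F$. We will apply Lemma IV.1 to $F_Q/R$, which avoids the need for a prior bound on $\rho$.

The killed walk visits $Q$ on average $(k-1)\rho(Q)/(4n)$ times at positive times. So Lemma IV.2 holds with $\theta=CR/k$. With $\tau=C_\eta/\lambda$, it gives
$$|D_\xi F_Q|\le\tau R,\qquad\sum_\xi(D_\xi F_Q)^2\le\tau R^2 .$$
By the mean value theorem,
$$|D_\xi R|\le\sum_Q b_Q|D_\xi F_Q|,\qquad b_Q=\Big(\frac{F_Q/R+\tau}{1-e\tau}\Big)^{q-1}.$$
For large $C_0$ we have $q\tau\le1/10$, and Hölder's inequality gives $\sum_Qb_Q\le e\big(\frac{1+e\tau}{1-e\tau}\big)^{q-1}\le C$. The $b_Q$ do not depend on $\xi$. By Minkowski's inequality, $R$ therefore obeys the same two bounds as $F_Q$, up to constants.

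Thus $Z_Q=F_Q/R$ satisfies Lemma IV.1 with $B=C_\eta$. Together with (5), this shows that outside an event of probability $O(1/n)$,
$$\rho(y)=R\,\mathbb EZ_Q+O(\delta M)\quad\text{for all $Q$ and all $y$ within distance $3$ of $Q$.} \tag{6}$$

*3) No reflections.* Let $\rho^0$ be the measure for the tiling by translates of $\omega$. By translation invariance, all the $\mathbb EZ_Q$ are equal. So (6) gives $\rho^0=1+O(\delta\max\rho^0)$, and hence $\rho^0=1+O(\delta)$.

*4) Reflections along the motion.* Let $\rho^1$ be the measure for the tiling that translates $\omega$ horizontally and reflects it vertically, and now let $M=\max\rho^1$. The two tilings agree on the strip $\Sigma=\{0\le y_2\le k\}$. By symmetry, both measures give $\Sigma$ mass $2n$. Put $h=\rho^1/\rho^0$ on $\Sigma$, and let $\partial$ consist of the points within distance $2$ of an edge of $\Sigma$.

All cells along the two edges have the same $\mathbb EZ_Q$. So by (6), $h$ is constant on $\partial$ up to $O(\delta M)$. Off $\partial$, both measures satisfy the same equation (4), and therefore
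$$h(y)-1=\sum_z\frac{(1-\gamma)\rho^0(z)P(z,y)}{\rho^0(y)}\,\big(h(z)-1\big).$$
The coefficients are nonnegative and sum to less than $1$.

Since the masses are equal, either $h\equiv1$ or $\min h<1<\max h$. In the latter case, the identity forces both extremes to lie in $\partial$. In either case $h=1+O(\delta M)$, and hence $\rho^1=1+O(\delta)$.

*5) Reflections across the motion.* On $0\le y_1\le k$, the true set $\hat\omega$ agrees with the tiling of step 4. On $k\le y_1\le2k$, it agrees with that tiling for the mirror image of $\omega$, which has the same law. Join the two corresponding measures into a measure $m=1+O(\delta)$ on $\hat\omega$.

Let $W$ consist of the points within distance $2$ of the lines $y_1\in\{0,k\}$. By regularity, $mP/m=1+O(\delta)$ everywhere. Off $W$, (4) gives $mP-m=(m-\nu)/(k-1)=O(\delta/k)$.

Let $Y_i$ be the chain started at $y$ that moves from $y'$ to $z$ with probability $m(z)P(z,y')/(mP)(y')$. It picks a nearly uniform west neighbor. As in (F1), it therefore spends expected time $O(1)$ in $W$ during $k$ steps. Summing over paths gives, for $j\le k$,
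$$\frac{(mP^j)(y)}{m(y)}=E\prod_{i<j}\frac{(mP)(Y_i)}{m(Y_i)}\ge1-C\delta\,E\sum_{i<j}\Big(\frac1k+\mathbf 1_W(Y_i)\Big)\ge1-C'\delta .$$
Since $m=1+O(\delta)$, every column sum of $P^j$ is at least $1-O(\delta)$. ∎
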